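\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Strong data processing survives tensor powers\\
for the Kubo-Mori metric\\
but not for the Wigner-Yanase metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\chi^2$-contraction coefficient of a product of classical channels is the largest coefficient of the factors. Cao and Lu extended this in 2019 to arbitrary quantum channels for one monotone metric and left the other metrics open. We determine exactly the metrics for which a coefficient below one stays bounded away from one on all tensor powers. Every regular metric, including the Wigner-Yanase and Bures metrics, fails the criterion. The Kubo-Mori metric satisfies it, and tensorizes up to a universal constant. We also prove exact tensorization for an infinite dimensional family of metrics with a sharp boundary.
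\end{abstract}

\section{Introduction}

A monotone metric \cite{petz} is given by
\[
K^c_\sigma(X)=\tr X^*c(L_\sigma,R_\sigma)X,\qquad c(x,y)=\frac{1}{yf(x/y)},
\]
where $L_\sigma$ and $R_\sigma$ are left and right multiplication by a state $\sigma,$ and $f$ is operator monotone with $f(1)=1$ and $f(t)=tf(1/t).$ One calls $c$ a Morozova-Chentsov function. The contraction coefficient of a quantum channel $\Phi$ at $\sigma$ is
\[
\eta_c(\Phi,\sigma)=\sup_{X\ne0,\ \tr X=0}\frac{K^c_{\Phi(\sigma)}(\Phi(X))}{K^c_\sigma(X)}\le1.
\]
All Hilbert spaces are finite dimensional, and $\sigma$ and $\Phi(\sigma)$ are positive definite. Since $c$ is symmetric, the supremum is unchanged if $X$ is required to be self-adjoint. Thus $\eta_c$ is the best constant in the strong data processing inequality for the quantum $\chi^2$-divergence $K^c_\sigma(\rho-\sigma),$ cf.\ \cite{lr,tkrwv}. Three important choices of $c$ are
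\[
\frac{4}{(\sqrt x+\sqrt y)^2},\qquad\frac{\log x-\log y}{x-y},\qquad\frac{1}{\sqrt{xy}},
\]
which give the Wigner-Yanase, Kubo-Mori and geometric metrics.

We say that $c$ \emph{tensorizes} if
\begin{equation}\label{tensor}
\eta_c(\Phi_1\otimes\cdots\otimes\Phi_n,\,\sigma_1\otimes\cdots\otimes\sigma_n)=\max_i\eta_c(\Phi_i,\sigma_i)
\end{equation}
for all channels and states. Applications to many-body systems often need only a bound that is uniform in $n.$ We say that $c$ is \emph{stable} if
\begin{equation}\label{stable}
\eta_c(\Phi,\sigma)<1\quad\Longrightarrow\quad\sup_n\eta_c(\Phi^{\otimes n},\sigma^{\otimes n})<1.
\end{equation}

Classical tensorization goes back to Witsenhausen \cite{wit}, and Beigi \cite{beigi} proved it for a quantum maximal correlation. Cao and Lu \cite{caolu} proved (\ref{tensor}) for the geometric metric, and for the larger metrics when the channels are measurements. They left the general case open. A 2026 preprint of Cao \cite{cao}, which we cite from memory, reports that (\ref{tensor}) fails for certain metrics and for the relative entropy. We therefore claim no priority for the bare failure of (\ref{tensor}).

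Bounds that are uniform in $n$ usually come from complete inequalities \cite{gr} or from hypercontractivity \cite{tpk,gw}. Complete inequalities may degenerate; Gao and Guo \cite{gg} showed that the complete Kubo-Mori constant of a semigroup is its GNS gap. The general hypercontractive bounds depend on the smallest eigenvalue of $\sigma.$ Approximate tensorization of logarithmic Sobolev constants, for a special class of semigroups, is proved in \cite{dong}.

Our approach is taken from Hansen's disproof of subadditivity for the Wigner-Yanase entropy \cite{hansen1}. He tests the inequality on two correlated qubits, chosen so that the square roots are explicit, and reaches other entropies through the representation \cite{hansen2}
\begin{equation}\label{rep}
c=\int_{[0,1]}c_\lambda\,d\mu(\lambda),\qquad c_\lambda(x,y)=\frac{1+\lambda}{2}\Bigl(\frac1{x+\lambda y}+\frac1{\lambda x+y}\Bigr),
\end{equation}
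where $\mu$ is a probability measure. We take the same two steps, but the second has to be made quantitative. Every $c_\lambda$ turns out to be unstable, while some averages of them are stable.

\begin{theorem}\label{main}
A Morozova-Chentsov function $c$ is stable if and only if
\begin{equation}\label{crit}
\liminf_{t\to0}\ \frac1{c(1,t)}\int_{[t^{1+\varepsilon},\,t^{1-\varepsilon}]}c_\lambda(1,t)\,d\mu(\lambda)>0\qquad\text{for every }\varepsilon\in(0,1).
\end{equation}
\end{theorem}

The criterion is easy to apply, because $c_\lambda(1,t)$ is comparable to $1/(\lambda+t)$ uniformly for $\lambda,t\in(0,1].$ It fails for all regular metrics, that is when $c(1,0)<\infty.$ These include the Bures metric and the Wigner-Yanase-Dyson metrics with $0<p<1.$ It fails if $\mu$ has an atom at zero, and also for the non-regular metric with $d\mu$ proportional to $d\lambda/\log(e/\lambda).$ It holds if $\mu$ has a density comparable to $\lambda^{-a}$ with $0\le a<1.$ The Kubo-Mori metric, with $d\mu=2(1+\lambda)^{-2}d\lambda,$ is the borderline case $a=0.$

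The next two theorems give bounds that involve neither the dimensions nor the states. We write $\eta_\otimes$ and $\eta_{\max}$ for the left and right sides of (\ref{tensor}).

\begin{theorem}\label{exact}
Let $c(x,y)=(xy)^{-s/2}c_0(x,y)^{1-s},$ where $0<s\le1$ and $c_0$ is any Morozova-Chentsov function. If $s\ge2/3,$ then $c$ tensorizes. If $s<2/3,$ then
\[
\eta_\otimes\le\eta_{\max}^{\,2s/(2-s)},
\]
and no larger exponent is valid for all $c_0.$ In particular, the bound $2/3$ is sharp.
\end{theorem}

The theorem of Cao and Lu is the case $s=1.$ The functions
\[
\tfrac12\bigl(x^{-\alpha}y^{\alpha-1}+x^{\alpha-1}y^{-\alpha}\bigr)
\]
of \cite{tkrwv} have the stated form with $s=2\min(\alpha,1-\alpha)$ and $1/c_0$ a power mean. They therefore tensorize for $1/3\le\alpha\le2/3.$

\begin{theorem}\label{km}
For the Kubo-Mori metric, and for any number of factors,
\[
1-\eta_\otimes\ge\frac{1-\eta_{\max}}{42}.
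\]
\end{theorem}

The stability problem (\ref{stable}) is thus settled for every monotone metric. We do not classify all the metrics satisfying the exact identity (\ref{tensor}), and we do not know whether the Kubo-Mori metric is among them.

\section{The Wigner-Yanase metric is not stable}

Consider the amplitude damping channel
\[
\Phi\begin{pmatrix}x_{00}&x_{01}\\x_{10}&x_{11}\end{pmatrix}
=\begin{pmatrix}\gamma x_{00}&\sqrt\gamma\,x_{01}\\ \sqrt\gamma\,x_{10}&x_{11}+(1-\gamma)x_{00}\end{pmatrix}
\]
with $\gamma=40/49,$ and the state $\sigma$ for which
\[
\sigma^{1/2}=\frac1{\sqrt{50}}\begin{pmatrix}7&0\\0&1\end{pmatrix},\qquad
\Phi(\sigma)^{1/2}=\frac1{\sqrt5}\begin{pmatrix}2&0\\0&1\end{pmatrix}.
\]
The traceless matrices $\diag(1,-1),$ $E=|0\rangle\langle1|$ and $E^*$ are eigenvectors of $\Phi,$ and they are orthogonal at both states. Their Wigner-Yanase metrics are multiplied by $4/49,$ $256/441$ and $256/441,$ so
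\[
\eta_c(\Phi,\sigma)=\frac{256}{441}\approx0.580.
\]
On two copies we use $E\otimes E.$ Since $c(x^2,y^2)=4$ whenever $x+y=1,$ we obtain
\[
\eta_c(\Phi\otimes\Phi,\sigma\otimes\sigma)\ge\gamma^2=\frac{1600}{2401}\approx0.666,
\]
and (\ref{tensor}) fails.

To treat a general $c,$ put $g(u)=c(1,e^{-u}).$ Then
\[
c(x,y)=\frac{g(\log x-\log y)}{x},\qquad g(u)=e^ug(-u).
\]
The substitution $\lambda=e^{-|b|}$ turns (\ref{rep}) into
\begin{equation}\label{nu}
g(u)=\int_{[-\infty,\infty]}\rho_b(u)\,d\nu(b),\qquad\rho_b(u)=\frac{1+e^b}{1+e^{b-u}},
\end{equation}
where $\nu$ is a symmetric probability measure, $\rho_{-\infty}(u)=1$ and $\rho_\infty(u)=e^u.$ The logarithmic derivative of each $\rho_b,$ and hence of $g,$ lies in $[0,1].$ Moreover, $g$ is strictly increasing.

Given real numbers $v<u,$ choose $\sigma=\diag(s_0,s_1)$ and $\gamma<1$ so that $s_0/s_1=e^u$ and $\Phi(\sigma)=\diag(p_0,p_1)$ has $p_0/p_1=e^v.$ Note that $p_0=\gamma s_0.$ The metric of $\diag(1,-1)$ is multiplied by
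\[
\gamma^2\,\frac{s_0s_1}{p_0p_1}=e^{v-u}\le\frac{g(v)}{g(u)},
\]
and the metric of $E^{\otimes n}$ is multiplied by
\[
\gamma^n\,\frac{c(p_0^n,p_1^n)}{c(s_0^n,s_1^n)}=\frac{g(nv)}{g(nu)}.
\]
Therefore
\begin{equation}\label{qubit}
\eta_c(\Phi,\sigma)=\frac{g(v)}{g(u)}<1,\qquad\eta_c(\Phi^{\otimes n},\sigma^{\otimes n})\ge\frac{g(nv)}{g(nu)}.
\end{equation}
If $c$ is regular, then $g(\infty)<\infty,$ and the last quotient tends to one when $0<v<u.$ If $\mu$ has an atom at zero, then $g(-\infty)>0,$ and the same happens when $v<u<0.$ In both cases $c$ is unstable. These two cases cover every $\mu$ of finite support.

\section{More general metrics}

\subsection{Comparison of quadratic forms}

Let $V$ be the space of traceless matrices with inner product $\tr X^*\sigma^{-1}Y.$ The operator $NX=[\log\sigma,X]$ is self-adjoint on $V,$ and
\[
K^c_\sigma(X)=(X\mid g(N)X).
\]
Define $W$ and $M$ in the same way from $\Phi(\sigma),$ and let $T\colon V\to W$ be the restriction of $\Phi.$ For positive definite $A$ on $V$ and $B$ on $W$ we write
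\[
B\prec A\quad\text{if}\quad T^*BT\le A.
\]
Thus $\eta_c(\Phi,\sigma)$ is the infimum of the numbers $\eta$ with $g(M)\prec\eta\,g(N).$

The relation $B\prec A$ says that $B^{1/2}TA^{-1/2}$ is a contraction, so it is equivalent to $TA^{-1}T^*\le B^{-1}.$ It is therefore preserved by sums, by harmonic sums, by the corresponding integrals and by tensor products. The function $x^\theta,$ $0<\theta<1,$ is an integral of harmonic means of $1$ and $x.$ Hence, for functions $A_i$ of $N$ and $B_i$ of $M,$
\begin{equation}\label{mean}
B_0\prec A_0,\ \ B_1\prec A_1\quad\Longrightarrow\quad B_0^{1-\theta}B_1^\theta\prec A_0^{1-\theta}A_1^\theta.
\end{equation}
These are forms of the transformer inequality of Kubo and Ando \cite{ka}.

We call $w(u)=h(e^u)$ a \emph{weight} if $h$ is positive and operator monotone. By L\"owner's theorem \cite{bhatia}, the weights are the integrals of the $\rho_b$ against finite non-zero measures. They are also the positive functions that extend holomorphically to $|\im u|<\pi$ with $\im w\ge0$ for $\im u>0.$ If $w$ is a weight, then so is $e^u/w(u).$

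The Lieb-Ruskai inequality \cite{liebruskai}
\[
\Phi(X)^*\Phi(\sigma)^{-1}\Phi(X)\le\Phi(X^*\sigma^{-1}X),
\]
applied to $X$ and $X^*,$ gives $1\prec1$ and $e^M\prec e^N.$ Since $\rho_b$ is a harmonic mean of $1$ and $e^u,$ we recover Petz's monotonicity theorem in the form
\begin{equation}\label{mono}
w(M)\prec w(N)\qquad\text{for every weight }w.
\end{equation}

For a product of channels, the traceless matrices are the orthogonal sum of the \emph{sectors} $\bigotimes_{i\in S}V_i.$ Here $S$ runs over the non-empty sets of factors, and the remaining factors are filled with $\sigma_i.$ On a sector we have
\[
T=\bigotimes_{i\in S}T_i,\qquad N=\sum_{i\in S}N_i,\qquad M=\sum_{i\in S}M_i,
\]
and (\ref{mono}) holds. The coefficient $\eta_\otimes$ is the largest of the coefficients of the sectors. The sectors with one factor give $\eta_\otimes\ge\eta_{\max}.$

Let $\eta_{\rm geo}$ be the coefficient of the geometric metric, whose weight is $e^{u/2}.$ This is the geometric mean of $g(u)$ and $e^u/g(u),$ so (\ref{mean}) and (\ref{mono}) give
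\begin{equation}\label{geo}
\eta_{\rm geo}\le\eta_c^{1/2}.
\end{equation}
We also need the following converse, which is valid on every sector:
\begin{equation}\label{converse}
\text{if $\nu$ has infinite support and $\eta_{\rm geo}<1,$ then $\eta_c<1.$}
\end{equation}
The argument is the usual one for equality in data processing \cite{hmpb}. If $\eta_c=1,$ the supremum is attained at some $X\ne0.$ The function
\[
b\mapsto(X\mid\rho_b(N)X)-(TX\mid\rho_b(M)TX)
\]
is non-negative and rational in $e^b,$ and it vanishes on the support of $\nu.$ It therefore vanishes identically. Integrating against the measure that represents $e^{u/2},$ we get $\eta_{\rm geo}=1.$

Finally, we restate the criterion. Set
\[
q(U,R)=\frac1{g(U)}\int_{|b-U|\le R}\rho_b(U)\,d\nu(b).
\]
Since $\rho_{-b}(-U)=e^{-U}\rho_b(U),$ the function $q$ is even in $U.$ For $b,U\ge0$ we have $\rho_{-b}(U)\le\rho_b(U).$ Hence the quotient in (\ref{crit}), with $t=e^{-U},$ lies between $q(U,\varepsilon U)$ and $2q(U,\varepsilon U).$ Condition (\ref{crit}) is thus equivalent to
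\begin{equation}\label{crit2}
\liminf_{U\to\infty}q(U,\varepsilon U)>0\qquad\text{for every }\varepsilon\in(0,1).
\end{equation}

\subsection{The criterion is sufficient}

Assume (\ref{crit2}), and let $\eta_c(\Phi,\sigma)<1.$ By (\ref{geo}) there is $\kappa>0$ with $\eta_{\rm geo}(\Phi,\sigma)\le e^{-4\kappa}.$ On the sector $V^{\otimes k}$ we then have
\begin{equation}\label{half}
e^{M/2}\prec e^{-4\kappa k}e^{N/2}.
\end{equation}
Let $\beta_k$ be the $c$-coefficient of this sector. Condition (\ref{crit2}) forces $\nu$ to have infinite support, so each $\beta_k<1$ by (\ref{converse}). It remains to prove that $\limsup_k\beta_k<1.$

Put $a=e^{-\kappa k}$ and let $b$ be real. A harmonic sum of $1\prec1,$ $e^M\prec e^N$ and (\ref{half}) gives
\[
\bigl(1+e^{b-M}+2ae^{(b-M)/2}\bigr)^{-1}\prec\bigl(1+e^{b-N}+2e^{3\kappa k}e^{(b-N)/2}\bigr)^{-1}.
\]
The bracket on the left is at most $(1+a)(1+e^{b-M}).$ Consequently,
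\[
\rho_b(M)\prec(1+a)\,\rho_b(N)\Bigl(1+\frac{e^{3\kappa k}}{\cosh((N-b)/2)}\Bigr)^{-1}.
\]
The last factor is always at most one, and it is at most $a$ where $|N-b|\le4\kappa k.$ For $b=\pm\infty$ we use (\ref{mono}).

Choose $C>4\kappa$ such that the spectrum of $N$ on $V^{\otimes k}$ lies in $[-Ck,Ck]$ for all $k.$ Integration against $\nu$ yields
\begin{equation}\label{beta}
\beta_k\le(1+a)\Bigl(1-(1-a)\inf_{|U|\le Ck}q(U,4\kappa k)\Bigr).
\end{equation}
Apply (\ref{crit2}) with $\varepsilon=4\kappa/C.$ There are $U_0,q_0>0$ such that
\[
q(U,4\kappa k)\ge q(U,\varepsilon|U|)\ge q_0\qquad\text{for }U_0\le|U|\le Ck.
\]
For $|U|\le U_0$ we have
\[
q(U,4\kappa k)\ge e^{-2U_0}\,\nu\{\,|b|\le4\kappa k-U_0\},
\]
which is bounded away from zero for large $k.$ Since $a\to0,$ it follows from (\ref{beta}) that $\limsup_k\beta_k<1.$ Thus $c$ is stable.

\subsection{The criterion is necessary}

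Assume that (\ref{crit2}) fails. By Section 2 we may suppose that $\nu$ has infinite support. There are $\varepsilon\in(0,1/2)$ and $U_j\to\infty$ with $q(U_j,2\varepsilon U_j)\to0.$ Put $u=\log3$ and $n_j=\lfloor U_j/u\rfloor.$ A change of at most $u$ in the argument changes $\rho_b$ and $g$ by factors of at most $e^u.$ Hence
\begin{equation}\label{small}
q(n_ju,\varepsilon n_ju)\to0.
\end{equation}

Let $\sigma=\diag(3,1)/4,$ which has Bloch vector $r=(0,0,1/2).$ Let $\sigma_\pm$ be the states with Bloch vectors $r_\pm=r\pm\tau e_1,$ where $0<\tau<1/2.$ Their average is $\sigma,$ so
\[
\Phi(X)=\tfrac12\sigma_+^{1/2}Y\sigma_+^{1/2}\oplus\tfrac12\sigma_-^{1/2}Y\sigma_-^{1/2},\qquad Y=\sigma^{-1/2}X\sigma^{-1/2},
\]
is a channel with $\Phi(\sigma)=\frac12\sigma_+\oplus\frac12\sigma_-.$ It is the Petz recovery map for the loss of the label $\pm.$

We first show that $\eta_c(\Phi,\sigma)<1.$ For self-adjoint $X,$ the geometric metric at $\sigma$ equals $\tr\sigma Y^2+S(\sigma,Y),$ where
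\[
S(\sigma,Y)=\tfrac12\tr[\sigma^{1/2},Y]^2
\]
is the Wigner-Yanase entropy \cite{wy}. The geometric metric of $\Phi(X)$ is the average of the same expressions at $\sigma_\pm.$ If $y$ is the vector of Pauli coefficients of $Y,$ then
\[
S(\sigma,Y)=-\varphi(|r|)\,|r\times y|^2,\qquad\varphi(t)=\frac1{1+\sqrt{1-t^2}},
\]
and similarly for $\sigma_\pm.$ The loss in the geometric metric is therefore
\[
\bigl(\varphi(|r_+|)-\varphi(|r|)\bigr)\,|r\times y|^2+\tau^2\varphi(|r_+|)\,|e_1\times y|^2.
\]
This is positive unless $y=0,$ and $y=0$ means that $X$ is a multiple of $\sigma.$ Thus $\eta_{\rm geo}(\Phi,\sigma)<1,$ and (\ref{converse}) gives $\eta_c(\Phi,\sigma)<1.$

On the other hand,
\[
\tr\Phi(X)^*\Phi(\sigma)^{-1}\Phi(X)=\tr\sigma Y^*Y=\tr X^*\sigma^{-1}X
\]
for all $X.$ Applying this also to $X^*,$ we get $T^*T=1$ and $T^*e^MT=e^N.$ Recall that $E=|0\rangle\langle1|$ satisfies $NE=uE.$ Let $P$ be the spectral measure of $M$ in the vector $TE/\|E\|.$ The two identities show that both $P$ and $dP^+(v)=e^{v-u}dP(v)$ are probability measures. At $\tau=0$ both are the point mass at $u.$ By continuity we may fix $\tau>0$ so that both means are within $\varepsilon u/4$ of $u.$

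Put $U=nu,$ and let $P_n$ and $P_n^+$ be the $n$-fold convolutions. They satisfy $dP_n^+(v)=e^{v-U}dP_n(v).$ Testing on $E^{\otimes n}$ gives
\[
\eta_c(\Phi^{\otimes n},\sigma^{\otimes n})\ge\frac1{g(U)}\iint\rho_b(v)\,dP_n(v)\,d\nu(b).
\]
We have the two lower bounds
\[
\frac{\rho_b(v)}{\rho_b(U)}\ge\frac1{1+e^{b-v}}\qquad\text{and}\qquad\frac{\rho_b(v)}{\rho_b(U)}\ge\frac{e^{v-U}}{1+e^{v-b}}.
\]
We use the first for $b<(1-\varepsilon)U$ and the second for $b>(1+\varepsilon)U.$ By the law of large numbers, the mass of the interval $|v-U|\le\varepsilon U/2$ tends to one under both $P_n$ and $P_n^+.$ Hence
\[
\int\rho_b(v)\,dP_n(v)\ge(1-o(1))\,\rho_b(U)
\]
uniformly for $|b-U|>\varepsilon U,$ including $b=\pm\infty.$ We conclude that
\[
\eta_c(\Phi^{\otimes n},\sigma^{\otimes n})\ge(1-o(1))\bigl(1-q(nu,\varepsilon nu)\bigr).
\]
By (\ref{small}), the right side tends to one along $n_j.$ Thus $c$ is unstable, and Theorem \ref{main} is proved.

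\section{Bounds independent of the states}

In this section we fix $\eta\in(0,1]$ with $\eta\ge\eta_{\max},$ so that $g(M_i)\prec\eta\,g(N_i)$ for every factor.

\subsection{Metrics that tensorize}

In Theorem \ref{exact} we have $g(u)=e^{su/2}w(u)^{1-s},$ where $w(u)=c_0(1,e^{-u})$ is a weight. With $\theta=1/(2-s)$ we have the identity
\[
e^{u/2}=g(u)^\theta\bigl(e^u/w(u)\bigr)^{1-\theta}.
\]
By (\ref{mean}) and (\ref{mono}), this gives $e^{M_i/2}\prec\eta^\theta e^{N_i/2}.$ On a sector with $k$ factors, the tensor product of these relations is $e^{M/2}\prec\eta^{k\theta}e^{N/2}.$ A second application of (\ref{mean}) and (\ref{mono}) gives
\[
g(M)\prec\eta^{ks/(2-s)}g(N).
\]
We use this for $k\ge2$ and the hypothesis itself for $k=1.$ The result is
\[
\eta_{\max}\le\eta_\otimes\le\max\bigl(\eta_{\max},\,\eta_{\max}^{\,2s/(2-s)}\bigr),
\]
and the exponent is at least one exactly when $s\ge2/3.$

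Sharpness comes from the extreme points in (\ref{rep}). Take $c_0=c_\lambda$ with $\lambda=e^{-4L},$ and let $L\to\infty.$ For fixed $t$ we have
\[
w(3L+t)\sim\tfrac12e^{3L+t},\qquad w(6L+t)\sim\tfrac12e^{4L}.
\]
For $u=3L$ and $v=3L-1$ it follows that
\[
\frac{g(v)}{g(u)}\to e^{-(2-s)/2},\qquad\frac{g(2v)}{g(2u)}\to e^{-s}.
\]
By (\ref{qubit}), the exponent $2s/(2-s)$ is attained in the limit by two qubits. This proves Theorem \ref{exact}.

\subsection{The Kubo-Mori metric}

The weight is now
\[
g(u)=\frac{u}{1-e^{-u}},\qquad\frac1{g(u)}=\int_0^1e^{-tu}\,dt.
\]
We shall improve the relation $e^{tM_i}\prec e^{tN_i}$ for each $t,$ take tensor products, and integrate.

Let $u=x+iy$ with $0<y<\pi.$ We claim that
\begin{equation}\label{strip}
0\le\im g(u)\le y,\qquad\re g(u)\ge-1.
\end{equation}
The first part follows because $g$ is a weight and $g(u)=u+g(-u).$ For the second, put $\zeta=(1-e^{-u})^{-1}.$ Then $\im\zeta\le0,$ so $\re g(u)\ge x\re\zeta.$ If $x\ge0,$ then $\re\zeta\ge0.$ If $x<0,$ then $\re\zeta\le(1+e^{-x})^{-1},$ and so $x\re\zeta\ge xe^x\ge-1.$ This proves the claim.

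For $0<t<1,$ it follows from (\ref{strip}) that $1+tg(u)$ has positive real part and that
\[
0\le\arg(1+tg(u))\le\frac{ty}{1-t}.
\]
The function
\[
w_t(u)=e^u\bigl(1+tg(u)\bigr)^{-(1-t)/t}
\]
therefore has argument in $[0,y],$ so it is a weight. Moreover,
\[
e^{tu}=\bigl(1+tg(u)\bigr)^{1-t}w_t(u)^t.
\]
Put $\delta=1-\eta$ and $\ell_t=tg/(1+tg).$ We apply (\ref{mean}) to the relations $1+tg(M_i)\prec1+t\eta g(N_i)$ and $w_t(M_i)\prec w_t(N_i),$ and obtain
\[
e^{tM_i}\prec e^{tN_i}\bigl(1-\delta\ell_t(N_i)\bigr)^{1-t}.
\]
On a sector $S$ we take the tensor product and then the harmonic integral over $t.$ This gives
\begin{equation}\label{A}
g(M)\prec A,\qquad A^{-1}=\int_0^1e^{-tN}\prod_{i\in S}\bigl(1-\delta\ell_t(N_i)\bigr)^{-(1-t)}\,dt.
\end{equation}

Consider a joint eigenspace of the $N_i,$ with eigenvalues $u_i$ and sum $U.$ On it we always have $A\le g(U).$ Suppose that $U\ge0,$ and put $G=g(U),$ so that $G\ge\max(1,U).$ The function $g$ is positive and increasing, and $g(u)/u$ decreases for $u>0.$ Hence $\sum_ig(u_i)\ge G.$ Since $x/(1+x)$ is increasing and subadditive, we get
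\[
\sum_i\ell_t(u_i)\ge\frac{tG}{1+tG}.
\]
The product in (\ref{A}) is at least $1+\delta(1-t)\sum_i\ell_t(u_i).$ With the substitution $z=tG$ we find
\[
\begin{aligned}
\frac GA&\ge1+\delta\int_0^1Ge^{-tG}(1-t)\frac{tG}{1+tG}\,dt
\ge1+\delta\int_0^1e^{-z}(1-z)\frac z{1+z}\,dz\\
&\ge1+\delta\int_0^1z(1-z)^3\,dz=1+\frac\delta{20}.
\end{aligned}
\]
Thus $A\le(1-\delta/21)\,g(U)$ when $U\ge0.$

Let $X$ be self-adjoint and traceless. By the symmetry of $c,$ at least half of $(X\mid g(N)X)$ comes from the spectral subspace $N\ge0.$ Summing (\ref{A}) over the sectors, we obtain $\eta_\otimes\le1-\delta/42.$ This proves Theorem \ref{km}.

The theorem applies to quantum Markov semigroups, and no detailed balance condition is needed. Suppose that each factor has a faithful invariant state and Kubo-Mori coefficient at most $e^{-\omega t}$ at time $t.$ Coefficients are submultiplicative under composition, so the coefficient of the product semigroup is at most
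\[
\lim_{m\to\infty}\Bigl(1-\frac{1-e^{-\omega t/m}}{42}\Bigr)^m=e^{-\omega t/42}.
\]

We note finally that Theorem \ref{km} is not a consequence of a complete inequality. Adjoin to the channel of Section 2 an idle qubit whose eigenvalues have ratio $e^a.$ The Kubo-Mori metric of $E\otimes E$ is then multiplied by $g(v+a)/g(u+a),$ which tends to one as $a\to\infty.$ That channel therefore has no complete strong data processing inequality, although its tensor powers contract uniformly.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{beigi} S. Beigi. A new quantum data processing inequality. \emph{J. Math. Phys.} 54:082202, 2013.

\bibitem{bhatia} R. Bhatia. \emph{Matrix Analysis}, Chapter V. Springer, 1997.

\bibitem{cao} Y. Cao. Preprint on the failure of tensorization for quantum strong data processing inequalities, 2026. Cited from memory.

\bibitem{caolu} Y. Cao and J. Lu. Tensorization of the strong data processing inequality for quantum chi-square divergences. \emph{Quantum} 3:199, 2019.

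\bibitem{dong} Y. Dong, L. Gao, F. Ou, P. Yao and H. Zhou. Dimension-free approximate tensorization of quantum hypercontractivity for qudit depolarizing semigroups. arXiv:2606.17729, 2026.

\bibitem{gg} L. Gao and J. Guo. Relative entropy decay via BKM coercivity for quantum Markov semigroups. arXiv:2609.15902, 2026.

\bibitem{gr} L. Gao and C. Rouz\'e. Complete entropic inequalities for quantum Markov chains. \emph{Arch. Ration. Mech. Anal.} 245:183--238, 2022.

\bibitem{gw} L. Gao and L. Wang. Quantum entropy contraction and factorization from hypercontractivity. arXiv:2609.20753, 2026.

\bibitem{hansen1} F. Hansen. The Wigner-Yanase entropy is not subadditive. \emph{J. Stat. Phys.} 126:643--648, 2007.

\bibitem{hansen2} F. Hansen. Metric adjusted skew information. \emph{Proc. Natl. Acad. Sci. USA} 105:9909--9916, 2008.

\bibitem{hmpb} F. Hiai, M. Mosonyi, D. Petz and C. B\'eny. Quantum $f$-divergences and error correction. \emph{Rev. Math. Phys.} 23:691--747, 2011.

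\bibitem{ka} F. Kubo and T. Ando. Means of positive linear operators. \emph{Math. Ann.} 246:205--224, 1980.

\bibitem{lr} A. Lesniewski and M. B. Ruskai. Monotone Riemannian metrics and relative entropy on noncommutative probability spaces. \emph{J. Math. Phys.} 40:5702--5724, 1999.

\bibitem{liebruskai} E. H. Lieb and M. B. Ruskai. Some operator inequalities of the Schwarz type. \emph{Adv. Math.} 12:269--273, 1974.

\bibitem{petz} D. Petz. Monotone metrics on matrix spaces. \emph{Linear Algebra Appl.} 244:81--96, 1996.

\bibitem{tkrwv} K. Temme, M. J. Kastoryano, M. B. Ruskai, M. M. Wolf and F. Verstraete. The $\chi^2$-divergence and mixing times of quantum Markov processes. \emph{J. Math. Phys.} 51:122201, 2010.

\bibitem{tpk} K. Temme, F. Pastawski and M. J. Kastoryano. Hypercontractivity of quasi-free quantum semigroups. \emph{J. Phys. A} 47:405303, 2014.

\bibitem{wy} E. P. Wigner and M. M. Yanase. Information contents of distributions. \emph{Proc. Natl. Acad. Sci. USA} 49:910--918, 1963.

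\bibitem{wit} H. S. Witsenhausen. On sequences of pairs of dependent random variables. \emph{SIAM J. Appl. Math.} 28:100--113, 1975.

\end{thebibliography}
}

\end{document}
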